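\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cD}{{\mathscr D}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\Gen}{{\rm Gen}^+}
\newcommand{\Ax}{{\rm Ax}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\acc}{{\rm acc}}
\newcommand{\rest}{{\restriction}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{NNR iterations and the limits of Measuring}
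\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a preservation theorem for not adding reals whose hypotheses concern only pairs of generic filters. We use it to show that GCH is consistent with ``every Aronszajn tree is special'' together with Moore's Measuring principle at all points outside a prescribed stationary set, and at all points for closed sets with small boundary. From a supercompact cardinal we get, in addition, a forcing axiom for complete forcing notions with a weak form of $(<\omega_1)$-properness. Here the stationary exceptional set cannot be removed: we show that this axiom, together with CH, refutes Measuring.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

A countable support iteration of proper forcing notions may add a real at a limit stage although no iterand does. Two causes are known. One is the weak diamond of Devlin and Shelah \cite{DS}. The other is that two generic filters may produce disjoint clubs. Sufficient conditions for adding no new reals (NNR) were found by Shelah \cite[Ch.~V, VIII, XVIII]{Sh} and by Eisworth and Nyikos \cite{EN}. Golshani and Shelah \cite{GS} proved more general preservation theorems. They deduced that GCH is consistent with Souslin's hypothesis together with the existence of clubs running away from any given sequence of sets of small order type.

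A much stronger failure of club guessing is Moore's principle \emph{Measuring} (see \cite{EMM}). A set $x$ \emph{measures} $C\subseteq\delta$ at $\delta$ if some tail of $x\cap\delta$ is contained in $C$ or disjoint from $C$. Call $\bar C=\langle C_\delta:\delta<\omega_1\text{ limit}\rangle$ a \emph{closed sequence} if each $C_\delta$ is a closed subset of $\delta$. Measuring says that for every closed sequence some club measures each $C_\delta$ at $\delta$. Asper\'o and Mota \cite{AM} obtain Measuring with CH by a forcing that adds Cohen reals, and the preprint \cite{GS2} announces that it can be forced without adding reals. As stated, neither result includes Souslin's hypothesis or a forcing axiom. We use neither of them.

The natural aim is therefore to extend the theory of \cite{GS} until it covers Measuring. We show that one can come within an arbitrary stationary set of this aim, and that the aim itself cannot be reached.

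Our preservation theorem is Theorem \ref{main}. For a standard parameter, the properness hypothesis of \cite[\S6]{GS} requires an iterand to preserve every large family of models. We require this only of the family of models over which \emph{one other generic filter for the same iteration} is generic. So both of our hypotheses are about two generic filters, and each denies one of the two obstacles. (Non-standard parameters, which \cite{GS} also allows, are not treated here.) It yields the following, where $\partial C_\delta$ is the topological boundary of $C_\delta$ in $\delta$.

\begin{theorem}\label{cons}
Assume GCH and let $S\subseteq\omega_1$ be stationary.
\begin{enumerate}
\item Some proper $\aleph_2$-c.c.\ forcing notion adds no reals and forces GCH, ``every Aronszajn tree is special'', and
\begin{enumerate}
\item[$(*)_S$] for every closed sequence $\bar C$ there is a club which measures $C_\delta$ at $\delta$ whenever $\delta\notin S$ or $\otp(S\cap\partial C_\delta)<\delta$.
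\end{enumerate}
\item If there is a supercompact cardinal, then some proper forcing notion adds no reals and forces $(*)_S$ and $\Ax(V)$.
\end{enumerate}
\end{theorem}

Here $\Ax(V_0)$ is the forcing axiom for \emph{tame} forcing notions which have a 2-completeness system in $V_0$ (Definition \ref{ax}). Tameness is a form of the weak $\alpha$-properness of \cite{EN} and of the $\mathfrak p$-properness of \cite{GS}. Whatever $S$ is, $(*)_S$ measures all sequences of clopen sets. It also gives a club running away from any closed sequence with $\otp(C_\delta)<\delta$: if $E$ measures it, take $\{\delta:\otp(E\cap\delta)=\omega^\delta\}$.

\begin{theorem}\label{neg}
Let $V_0$ be an inner model of ZFC+CH which contains all the reals. Then $\Ax(V_0)$ implies that Measuring fails.
\end{theorem}

Thus, under the axiom, the exceptions to Measuring can be confined to any stationary set given in advance, but not to a non-stationary set. The closest earlier limitations are those of Asper\'o, Larson and Moore \cite{ALM} and of Moore \cite{Mo}, who showed that CH refutes the forcing axiom for all completely proper forcing notions. From \cite[Ch.~XVIII, \S1]{Sh} and \cite{Mo} we take the plan of building $\omega^2$ canonical clubs which determine their own continuation. The new point is that Measuring lets a tame forcing notion supply the canonical clubs. We do not decide whether CH, Souslin's hypothesis and full Measuring are jointly consistent. Nor do we know whether Theorem \ref{neg} holds for the axiom restricted to simple completeness systems.

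Section \ref{prel} collects basic facts. Section \ref{obst} formulates the two obstacles, and Section \ref{pres} proves the preservation theorem. Section \ref{ex} contains the examples. Theorem \ref{cons} is proved in Section \ref{axioms} and Theorem \ref{neg} in Section \ref{moore}.

\section{Preliminaries}\label{prel}

We write $q\ge p$ when $q$ is stronger than $p$. Iterands carry their separative preorders, so $q\Vdash p\in\dot G$ iff $q\ge p$. We let $\delta_N=N\cap\omega_1$ and $\acc(x)=\{\delta>0:\delta=\sup(x\cap\delta)\}$. For subsets of a limit ordinal $\gamma$, $x\subseteq^*y$ means that $x\setminus y$ is bounded in $\gamma$.

For a countable elementary submodel $N$, $\Gen(N,\bbP)$ is the set of filters on $\bbP\cap N$ which are generic over $N$ and have an upper bound in $\bbP$. The \emph{trace} of $G$ on $M$ is $G\cap M$. Throughout, $\langle\bbP_i,\dot\bbQ_i:i<\alpha^*\rangle$ is a countable support iteration of proper forcing notions. If $G\subseteq\bbP_i$ is generic over $V$, then $\bbP_j/G=\{p\in\bbP_j:p\rest i\in G\}$. If $G\in\Gen(N,\bbP_i)$, then $\bbP_j/G$ means $\{p\in\bbP_j\cap N:p\rest i\in G\}$.

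\begin{fact}[{\cite[Ch.~III]{Sh}, \cite[\S2]{Ab}}]\label{pil}
Let $N$ be a countable elementary submodel containing the iteration and $i\le j$.
\begin{enumerate}
\item If $q\in\bbP_i$ is $N$-generic and $q\Vdash\dot p\in N\cap\bbP_j/\dot G_i$, then some $N$-generic $q'\in\bbP_j$ with $q'\rest i=q$ forces $\dot p\in\dot G_j$.
\item Let $i_0<i_1<\cdots$ be cofinal in $N\cap j$, let $q_n\in\bbP_{i_n}$ and $q_{n+1}\rest i_n=q_n$. Let $\dot p_n$ be $\bbP_{i_n}$-names such that $q_n$ forces $\dot p_0\le\dots\le\dot p_n\in N\cap\bbP_j/\dot G_{i_n}$. Then $\bigcup_nq_n$ forces every $\dot p_n$ into $\dot G_j$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{trace}
If $G\in\Gen(N,\bbP)$, $M\in N$ is countable and $G\cap M$ is generic over $M$, then $G\cap M$ belongs to $N$ and has an upper bound in $G$.
\end{lemma}

\begin{proof}
An upper bound of $G$ forces $G\cap M=\dot G\cap M\in N[\dot G]\cap V=N$. So some member of $G$ decides, and hence forces, the statement $\dot G\cap M=G\cap M$.
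\end{proof}

Call $q$ \emph{$N$-finite} if for every name $\tau\in N$ for an element of $V$ there is a finite $a\subseteq N$ with $q\Vdash\tau\in a$. The next lemma plays the role that \cite[Ch.~XVIII, 2.6]{Sh} plays in \cite{GS}.

\begin{lemma}\label{finite}
Let $N'\in N''$ be countable elementary submodels containing the iteration and $k\le l$, and suppose $\bbP_l$ adds no reals. Let $q\in\bbP_k$ be $N'$-finite and $N''$-generic, and let $\dot r\in N'$ be a $\bbP_k$-name for a member of $\bbP_l/\dot G_k$. Then some $N'$-finite and $N''$-generic $q'\in\bbP_l$ with $q'\rest k=q$ forces $\dot r\in\dot G_l$.
\end{lemma}

\begin{proof}
In $N''$ list the $\bbP_l$-names in $N'$ for elements of $V$ as $\langle\tau_m:m<\omega\rangle$. Still in $N''$, choose $\bbP_k$-names $\dot r_m\in N'$ for an increasing sequence in $\bbP_l/\dot G_k$ above $\dot r$ such that $\dot r_m$ decides $\tau_m$. Let $\sigma_0,\sigma_1,\dots$ list the $\omega$-sequences in $N''$ of conditions in $\bbP_l$ each of which decides all the $\tau_m$, with values in $N'$.

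Let $G_k\ni q$ be generic. By Fact \ref{pil}, and since $\bbP_l$ adds no $\omega$-sequences, each $r_m$ has an extension of this kind in $\bbP_l/G_k$. A sequence of such extensions exists in $N''[G_k]\cap V=N''$. So there is a least $t$ with $r_m\le\sigma_t(m)\in\bbP_l/G_k$ for all $m$. Apply Fact \ref{pil}(1) to $N''$ and a name for $\sigma_t(t)$, getting $q'$.

Fix $m$. If $t\ge m$, then $\tau_m$ has the value decided by $\dot r_m$. This value has a $\bbP_k$-name in $N'$, so $q$ leaves finitely many possibilities for it. If $t<m$, then $\tau_m$ has the value decided by one of $\sigma_0(0),\dots,\sigma_{m-1}(m-1)$.
\end{proof}

\section{The two obstacles}\label{obst}

Fix a stationary $S\subseteq\omega_1$ and a regular $\lambda>2^{\aleph_0}$ such that the iteration lies in $\cH(\lambda)$. For $\xi\le\lambda$ let $\chi_\xi=\beth_{\xi+1}(\lambda)^+$.

\begin{definition}
\begin{enumerate}
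\item A \emph{model of rank $\xi$} is a countable $M\prec(\cH(\chi_\xi),\in)$ which contains $\xi,\lambda,S$ and the iteration, and has $\delta_M\in S$. We write $K\lhd M$ if $K\in M$ and $K$ has smaller rank.
\item Let $M$ have rank $\xi$, let $i,k\in M$, $G\in\Gen(M,\bbP_i)$ and $G'\in\Gen(M,\bbP_k)$. By recursion on $\xi$, we say that $G,G'$ are \emph{linked over $M$} if for all $\eta\in M\cap\xi$ and $a\in M\cap\cH(\chi_\eta)$ there is a model $K\in M$ of rank $\eta$, containing $a,i,k$, such that $G\cap K$ and $G'\cap K$ are generic over $K$ and linked over $K$.
\end{enumerate}
\end{definition}

Larger filters are called linked over $M$ if their traces on $M$ are. Being linked over a model of rank $\eta$ is definable in $\cH(\chi_\xi)$ for every $\xi>\eta$.

\begin{lemma}\label{basic}
Let $M$ have rank $\xi$.
\begin{enumerate}
\item If $\eta\in M\cap\xi$, then $M\cap\cH(\chi_\eta)$ is a model of rank $\eta$, and filters linked over $M$ are linked over it.
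\item Every $G\in\Gen(M,\bbP_i)$ is linked with itself over $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate. For (2), given $\eta$ and $a$, the conditions which are generic for some model of rank $\eta$ containing $a,i$ form a dense set in $M$. So $G$ is generic over such a model $K\in M$, and we apply induction on the rank.
\end{proof}

Clause (D) below says that a generic filter can be continued without losing the models it shares with a second one. Clause (W) is the usual remedy against the weak diamond, in the form used in \cite[\S4]{GS}.

\begin{definition}\label{good}
A pair $i\le j\le\alpha^*$ is \emph{good} if there are a club $\Xi\subseteq\lambda$ and $w\in\cH(\chi_0)$ such that the following hold for every model $M$ with rank in $\Xi$.
\begin{enumerate}
\item[(D)] Suppose $w,i,j,k\in M$, $G'\in\Gen(M,\bbP_k)$, $G\subseteq\bbP_i$ is generic over $V$ and linked with $G'$ over $M$, and $p\in M\cap\bbP_j/G$. Then some $H\in\Gen(M,\bbP_j)$ contains $p$, is linked with $G'$ over $M$, and has an upper bound in $\bbP_j/G$.
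\item[(W)] Suppose $K\lhd M$ and $w,i,j\in K$. Suppose $G^0,G^1\in\Gen(M,\bbP_i)$ are linked over $M$ and have the same trace on $K$, this trace being generic over $K$. Let $p\in K\cap\bbP_j/G^0$. Then some $H\in\Gen(K,\bbP_j)$ contains $p$ and has upper bounds in both $\bbP_j/G^0$ and $\bbP_j/G^1$.
\end{enumerate}
\end{definition}

Every pair $(i,i)$ is good. If $(0,j)$ is good then $\bbP_j$ adds no reals: apply (W) to a model $K$ containing a given condition and a given name for a real.

\begin{lemma}\label{two}
Let $\Xi,w$ witness that $(i,j)$ is good. Suppose $M\lhd N$, the rank of $M$ is in $\Xi$, and $w,i,j\in M$. Let $G^0,G^1\in\Gen(N,\bbP_i)$ be linked over $M$, and let $p^\ep\in M\cap\bbP_j/G^\ep$ for $\ep<2$. Then there are $H^0,H^1\in\Gen(M,\bbP_j)$, linked over $M$, such that $H^\ep$ contains $p^\ep$ and has an upper bound $r^\ep\in\bbP_j/G^\ep$.
\end{lemma}

\begin{proof}
By Lemma \ref{trace}, $G'=G^1\cap M$ is in $N$, and some member of $G^0$ forces the hypothesis of (D) for $G'$ and $p^0$. Since $G^0$ is generic over $N$, we find $H^0,r^0\in N$ with $H^0$ linked with $G'$. Now repeat the argument for $G^1$ and $p^1$, with $H^0$ as $G'$.
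\end{proof}

\section{The preservation theorem}\label{pres}

\begin{theorem}\label{main}
If $(i,i+1)$ is good for every $i<\alpha^*$, then every pair $i\le j\le\alpha^*$ is good. In particular $\bbP_{\alpha^*}$ adds no reals.
\end{theorem}

The limit case follows the pattern of \cite[\S3]{GS}. The binary splitting in it comes from \cite[Ch.~VIII, \S4]{Sh}.

\begin{proof}
We use induction on $j$.

\smallskip\noindent
\underline{Case 1: from $j$ to $j+1$.}
Let $\Xi,w$ witness that both $(i,j)$ and $(j,j+1)$ are good, with $w$ coding $\Xi$. Clause (D) for $(i,j+1)$ follows by applying (D) twice.

We prove (W) when the rank of $M$ is in $\acc(\Xi)$. Choose $K\lhd M_0\lhd N\lhd M$ with $G^0,G^1$ linked over $M_0$ and $N$, and with the rank of $M_0$ in $\Xi$. By (W) for $(i,j)$, a single member of $\Gen(K,\bbP_j)$ containing $p\rest j$ has upper bounds $p^\ep\in M_0\cap\bbP_j/G^\ep$. Lemma \ref{two} gives $H^\ep\ni p^\ep$, linked over $M_0$, with upper bounds $r^\ep$. The filters $H^0,H^1$ agree on $K$. So (W) for $(j,j+1)$ gives $H\ni p$ with upper bounds $s^\ep\in\bbP_{j+1}/H^\ep$. The conditions $r^\ep{}^\frown\langle s^\ep(j)\rangle$ are as required.

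\smallskip\noindent
\underline{Case 2: $j$ is a limit ordinal.}
Let $\Xi,w$ witness that all pairs $k\le l<j$ are good, with $w$ coding $\Xi$. No $\bbP_l$ with $l<j$ adds reals.

\smallskip\noindent
\underline{Stage A: fans.}
Fix models $M^*\lhd N$, with $w\in M^*$ and the rank of $M^*$ in $\acc(\Xi)$. Let $k<j$ and let $K\lhd M^*$ contain $w,k$. A \emph{$k$-fan above $K$} is a finite set $\bH\subseteq\Gen(M^*,\bbP_k)$ whose members have a common trace on $K$, generic over $K$, and which is obtained by finitely many applications of these rules:
\begin{enumerate}
\item[(a)] $\bH$ is a singleton;
\item[(b)] there are $K\lhd M\lhd K'\lhd M^*$, with the rank of $M$ in $\Xi$, and $k$-fans $\bH^0,\bH^1$ above $K'$ whose traces on $M$ are linked over $M$, such that $\bH=\bH^0\cup\bH^1$.
\end{enumerate}
We claim:
\begin{enumerate}
\item[$\boxtimes$] Let $\bH$ be a $k$-fan above $K$, let $l\in K$ with $k\le l<j$, and let $p\in K\cap\bbP_l$ with $p\rest k$ in the common trace. Let $\bJ\subseteq\Gen(N,\bbP_k)$ be finite, with $J\cap M^*\in\bH$ for all $J\in\bJ$. Then there is an $l$-fan $\bH'$ above $K$, whose members contain $p$, such that for each $J\in\bJ$ some member of $\bH'$ has an upper bound in $\bbP_l/J$.
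\end{enumerate}

First let $\bH=\{H\}$. We use induction on $|\bJ|$, for all $K$ and $p$ at once. By Lemma \ref{basic}(2) and (W), some $p^+\in\bbP_l/H$ bounds a $K$-generic filter containing $p$. If $\bJ$ is empty, take any one member of $\Gen(M^*,\bbP_l)$ containing $p^+$. If $\bJ=\{J\}$, take one given by Lemma \ref{two} with $G^0=G^1=J$.

Otherwise pick distinct $J^0,J^1\in\bJ$. Lemma \ref{two} gives $H^0,H^1\ni p^+$, linked over $M^*$, with $H^\ep$ bounded in $\bbP_l/J^\ep$. Choose $K\lhd M\lhd K'\lhd M^*$ with $H^0,H^1$ linked over $M$ and $K'$, and with the rank of $M$ in $\Xi$. Let $r\in H^1\cap K'$ be an upper bound of $H^1\cap M$. The induction hypothesis for $K'$, $r$ and $\bJ\setminus\{J^0\}$ gives a fan $\bH^1$ above $K'$ whose trace on $M$ is $H^1\cap M$. Then $\{H^0\}\cup\bH^1$ is as required.

Now let $\bH$ be given by (b), and assume $\boxtimes$ for $\bH^0,\bH^1$. Let $G^\ep$ be the trace of $\bH^\ep$ on $K'$. By (W), a single $K$-generic filter containing $p$ has upper bounds $p^\ep\in M\cap\bbP_l/G^\ep$. By Lemma \ref{two} there are $r^\ep\in\bbP_l/G^\ep$ above $p^\ep$ which bound two filters linked over $M$. Apply $\boxtimes$ to $\bH^\ep$, $K'$, $r^\ep$ and $\{J\in\bJ:J\cap M^*\in\bH^\ep\}$, and take the union of the two resulting fans. This proves $\boxtimes$.

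\smallskip\noindent
\underline{Stage B: clause (W).}
Let $i<j$ and $K,M,G^0,G^1,p$ be as in (W), with the rank of $M$ in $\acc(\acc(\Xi))$. Choose models
\[
K\lhd M_0\lhd K'\lhd M^*\lhd N\lhd N'\lhd N''\lhd M
\]
such that $G^0,G^1$ are linked over all the new ones, the rank of $M_0$ is in $\Xi$, and the rank of $M^*$ is in $\acc(\Xi)$. Let $i=i_0<i_1<\cdots$ be cofinal in $K\cap j$, and let $\langle D_n:n<\omega\rangle$ list the dense open subsets of $\bbP_j$ in $K$. We choose $\bH_n$, $p_n\in K\cap\bbP_j$ and $q^0_n,q^1_n\in\bbP_{i_n}$ such that:
\begin{enumerate}
\item[(i)] $\bH_n$ is an $i_n$-fan above $K$ whose members contain $p_n\rest i_n$;
\item[(ii)] $p_0=p$ and $p_n\le p_{n+1}\in D_n$;
\item[(iii)] $q^\ep_n$ is $N$-generic, $N'$-finite and $N''$-generic, and forces $\dot G_{i_n}\cap M^*\in\bH_n$;
\item[(iv)] $q^\ep_{n+1}\rest i_n=q^\ep_n$.
\end{enumerate}
Start with $\bH_0=\{G^0\cap M^*,G^1\cap M^*\}$ and upper bounds $q^\ep_0\in G^\ep$ of $G^\ep\cap N''$.

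At step $n$, choose $p_{n+1}$ as in (ii) with $p_{n+1}\rest i_n$ in the common trace of $\bH_n$ on $K$. Let $\bJ$ be the set of possible values of $\dot G_{i_n}\cap N$ above $q^0_n$ or $q^1_n$. By (iii), $\bJ$ is a finite subset of $N'\cap\Gen(N,\bbP_{i_n})$. Apply $\boxtimes$ to $p_{n+1}\rest i_{n+1}$, getting $\bH_{n+1}$ and upper bounds $r_J\in N$ for $J\in\bJ$. Let $\dot r\in N'$ name a member of $\bbP_{i_{n+1}}/\dot G_{i_n}$ which, whenever $\dot G_{i_n}\cap N=J\in\bJ$, is $N$-generic and extends $r_J$. Lemma \ref{finite} gives $q^0_{n+1}$ and $q^1_{n+1}$.

The $p_n$ generate a $K$-generic filter $H$. By Fact \ref{pil}(2), $\bigcup_nq^\ep_n$ is an upper bound of $H$, and its restriction to $i$ is $q^\ep_0$. Since $K,p,q^0_0,q^1_0\in M$, such a filter and such bounds exist in $M$. This proves (W). In particular $\bbP_j$ adds no reals.

\smallskip\noindent
\underline{Stage C: clause (D).}
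Let $\langle\xi_\eta:\eta<\lambda\rangle$ enumerate $\Xi$ increasingly. We prove the following by induction on $\eta$. For the club of $\eta$ with $\xi_\eta=\eta$, it is (D).
\begin{enumerate}
\item[$\boxplus_\eta$] If $i<j$ and $M,G,G',p$ are as in (D), with $M$ of rank $\xi_\eta$, then the conclusion of (D) holds with ``linked over $M\cap\cH(\chi_\eta)$'' in place of ``linked over $M$''.
\end{enumerate}
Let $q_0\in\bbP_i$ be any upper bound of $G\cap M$. By density it is enough to find a suitable $H$ with an upper bound $q$ such that $q\rest i\ge q_0$. Take a model $N^+$ of rank $\lambda$ containing $M,G',q_0$, and extend $q_0$ so that it is $N^+$-generic. Let $i=i_0<i_1<\cdots$ be cofinal in $M\cap j$, and let $D_n$ list the dense open subsets of $\bbP_j$ in $M$. Let $(\eta_n,a_n)$ list the pairs with $\eta_n\in M\cap\eta$ and $a_n\in M\cap\cH(\chi_{\eta_n})$; if $\eta=0$, omit all reference to these pairs.

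We build $q_n,\dot p_n$ as in Fact \ref{pil}(2) for $M$, with $\dot p_0=p$, so that $q_n$ is $N^+$-generic and forces that $\dot G_{i_n}$ is linked with $G'$ over $M$. Work in $V[G_{i_n}]$, where $q_n\in G_{i_n}$. Choose $K\in M$ of rank $\xi_{\eta_n}$, containing $w,\eta_n,a_n,p_n,j$, over which $G_{i_n}$ and $G'$ are linked. By $\boxplus_{\eta_n}$, some $p_{n+1}\ge p_n$ in $D_n\cap\bbP_j/G_{i_n}$ bounds a $K$-generic filter which is linked with $G'$ over $K\cap\cH(\chi_{\eta_n})$. As $G'\cap K\in M$ and $M[G_{i_n}]\cap V=M$, we may take $p_{n+1}\in M$. By (D) for $(i_n,i_{n+1})$, some $r\ge p_{n+1}\rest i_{n+1}$ in $\bbP_{i_{n+1}}/G_{i_n}$ forces that $\dot G_{i_{n+1}}$ is linked with $G'$ over $M$. We may take $r\in N^+$, so Fact \ref{pil}(1) gives $q_{n+1}$.

Since $\bbP_j$ adds no reals, some $q\ge\bigcup_nq_n$ forces a value $H$ to $\dot G_j\cap M$. This $H$ is generic over $M$, and the models $K\cap\cH(\chi_{\eta_n})$ witness that it is linked with $G'$ over $M\cap\cH(\chi_\eta)$.
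\end{proof}

\section{Examples: tame forcing and measuring clubs}\label{ex}

\begin{definition}
Let $\bbQ$ be a forcing notion, let $\theta$ be regular with ${\mathscr P}(\bbQ)\in\cH(\theta)$, and let $z\in\cH(\theta)$.
\begin{enumerate}
\item By recursion, a \emph{cascade} is a pair $(N,\bc)$ such that $N\prec\cH(\theta)$ is countable, $\bbQ,z\in N$, and $\bc$ is either empty or an $\omega$-sequence of cascades $(N_m,\bc_m)\in N$ with $N_m\subseteq N_{m+1}$ and $\bigcup_mN_m=N$.
\item A condition \emph{follows} $(N,\bc)$ if it is $N$-generic and, in case $\bc\neq\emptyset$, follows infinitely many of the $(N_m,\bc_m)$.
\item $\bbQ$ is \emph{tame} if, for some $\theta$ and $z$, whenever $(N,\bc)$ is a cascade, every $p\in N\cap\bbQ$ has an extension following it.
\end{enumerate}
\end{definition}

A \emph{tower} is a continuous chain $\langle N_\nu:\nu\le\alpha\rangle$ of countable elementary submodels with $\langle N_\mu:\mu\le\nu\rangle\in N_{\nu+1}$. We use $\alpha$-properness as in \cite[Definition 5.1]{AS}, where the length of the tower need not belong to $N_0$.

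\begin{lemma}\label{tower}
If $\bbQ$ is $\alpha$-proper for all $\alpha<\omega_1$, then $\bbQ$ is tame.
\end{lemma}

\begin{proof}
We show by induction that for every cascade $(N,\bc)$ and $a\in N$ there is a tower ending with $N$, with $a$ in its first model, such that every condition generic for the tower follows the cascade. If $\bc=\emptyset$, take $\langle N\rangle$. Otherwise choose successively such towers $t_n\in N$ for $(N_{m_n},\bc_{m_n})$, where $m_0<m_1<\cdots$ and the first model of $t_n$ contains $a,t_0,\dots,t_{n-1}$. Concatenate them and put $N$ on top.
\end{proof}

\begin{definition}
Let $V_0$ be an inner model containing all the reals. $\bbQ$ is \emph{complete over $V_0$} if there are $\theta,z$ as above and a function $\bbD\in V_0$ on $\cH(\omega_1)^2$ with the following property. Let $N\prec\cH(\theta)$ be countable, $\bbQ,z\in N$ and $p\in N\cap\bbQ$. Let $\pi:N\to\bar N$ be the transitive collapse and $t=(\bar N,\pi(\bbQ),\pi(z),\pi(p))$. Then:
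\begin{enumerate}
\item[(a)] each $\bbD(t,X)$ is a set of $\pi(\bbQ)$-generic filters over $\bar N$ containing $\pi(p)$, and any two of these sets intersect;
\item[(b)] for some $X$, the preimage under $\pi$ of every member of $\bbD(t,X)$ has an upper bound in $\bbQ$.
\end{enumerate}
\end{definition}

Such a $\bbQ$ is proper and adds no reals. A simple 2-completeness system in the sense of \cite[Ch.~V, \S5]{Sh} gives a $\bbD$ which is definable over $\cH(\omega_1)$, and so lies in every such $V_0$.

\begin{lemma}\label{tamegood}
Suppose $\bbP_i$ adds no reals and forces that $\dot\bbQ_i$ is complete over $V$, with $\theta<\lambda$. Then (W) holds for $(i,i+1)$. If $\dot\bbQ_i$ is also forced to be tame, with $\theta<\lambda$, then $(i,i+1)$ is good.
\end{lemma}

\begin{proof}
Let $w$ code names for the witnesses. For a model $K\ni w$ and a generic $G\subseteq\bbP_i$, write $K^G=K[G]\cap\cH(\theta)^{V[G]}$.

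\underline{Clause (W)}: The common trace $G^*$ on $K$ decides $\bbD$ and the tuple $t$ attached to $K^G$ and $p(i)$. It also decides $\pi(r(i))$ for each $r\in K\cap\bbP_{i+1}$. Each $G^\ep$ decides a value $X^\ep\in M$ for the $X$ of clause (b). Pick $g\in M\cap\bbD(t,X^0)\cap\bbD(t,X^1)$, and let
\[
H=\{r\in K\cap\bbP_{i+1}:r\rest i\in G^*,\ \pi(r(i))\in g\}.
\]
Some member of $G^\ep$ bounds $G^*$ and forces that $\pi^{-1}[g]$ has an upper bound. So $H$ is as required.

\underline{Clause (D)}: Work in $V[G]$. We show, by induction on the rank of $M\ni w$, that if $G,G'$ are linked over $M$, then there is a cascade $(M^G,\bc)$ such that every condition following it forces $\dot G_{i+1}$ to be linked with $G'$ over $M$. This suffices, since $\bbP_{i+1}$ adds no reals.

For rank $0$ take $\bc=\emptyset$. For rank $\xi>0$ choose models $K_0\in K_1\in\cdots$ in $M$, containing $w$ and of ranks below $\xi$, over which $G,G'$ are linked. Arrange that for all $\eta\in M\cap\xi$ and $a\in M\cap\cH(\chi_\eta)$, almost all $K_m$ contain $\eta,a$ and have rank at least $\eta$. By induction and elementarity there are suitable cascades $(K_m^G,\bc_m)$ in $M^G$. Let $\bc$ list them, and use Lemma \ref{basic}(1).
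\end{proof}

We turn to the usual forcing notion for measuring a closed sequence $\bar C$. A condition of $\bbQ_{\bar C}$ is a pair $(x,E)$, where $E$ is a club of $\omega_1$ and $x$ is a closed bounded subset of $\omega_1$ which measures $C_\delta$ at every $\delta\in\acc(x)$. We let $(x,E)\le(x',E')$ if $x'$ end-extends $x$, $x'\setminus x\subseteq E$ and $E'\subseteq E$. The first lemma is standard.

\begin{lemma}\label{meas}
$\bbQ_{\bar C}$ is complete over every inner model containing the reals, and has the $\aleph_2$-pic of \cite[Ch.~VIII, \S2]{Sh}.
\end{lemma}

\begin{proof}
Let $N$ be a countable elementary submodel containing $\bar C$, and let $\delta=\delta_N$. For a filter $g$ generic over $N$, let $x_g$ be the union of its first coordinates. If $x_g$ measures $C_\delta$, then $x_g\cup\{\delta\}$, with the intersection of the clubs occurring in $g$, is an upper bound of $g$. For closed $X\subseteq\delta$ let $\bbD(t,X)$ consist of the (collapsed) generic filters $g\ni p$ such that $x_g$ measures $X$. For other $X$ impose no demand on $x_g$. It remains to measure two closed sets $X_0,X_1$ at once.

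Call an open $U\subseteq\delta$ \emph{$N$-stationary} if it meets every club in $N$. For such $U$, any $(x,E)\in N$ extends into any dense $D\in N$, inside $N$, with all new points in $U$. Indeed, choose a countable $M\prec\cH(\omega_2)$ in $N$ which contains $(x,E)$, is closed under a function extending conditions into $D$, and has $\delta_M\in U$. Take $\beta<\delta_M$ with $[\beta,\delta_M]\subseteq U$, and extend $(x,E\setminus\beta)$ inside $M$.

Now start with $U=\delta$. For $\ep=0,1$ in turn, replace $U$ by $U\setminus X_\ep$ if the latter is $N$-stationary. Build $g$ with $x_g\subseteq^*U$. If the replacement was made, $x_g$ eventually avoids $X_\ep$. If not, then $x_g\subseteq^*X_\ep$, because $x_g$ is almost contained in every club of $N$.

For the pic, let $h:N\to N'$ be an isomorphism fixing $\bbQ_{\bar C}$, and let $x_g$ measure $C_\delta$. Then $x_{h[g]}=x_g$, so $g\cup h[g]$ has an upper bound.
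\end{proof}

\begin{lemma}\label{thin}
Suppose $\bbP_i$ adds no reals and forces that $\dot\bbQ_i=\bbQ_{\bar C}$, where $\otp(S\cap\partial C_\delta)<\delta$ for all limit $\delta\in S$. Then $(i,i+1)$ is good, provided $\lambda$ is large enough.
\end{lemma}

\begin{proof}
Clause (W) holds by Lemmas \ref{tamegood} and \ref{meas}. For (D), work in $V[G]$. We prove the following by induction on $\eta$; it gives (D) on the club of $\eta$ with $\omega_1\cdot\eta=\eta$.
\begin{enumerate}
\item[$\otimes_\eta$] If $G,G'$ are linked over a model $M$ of rank $\omega_1\cdot\eta$ and $p\in M[G]\cap\bbQ_{\bar C}$, then some $(x,E)\ge p$ with $\max x=\delta_M$ bounds an $M[G]$-generic filter and forces $\dot G_{i+1}$ to be linked with $G'$ over $M\cap\cH(\chi_\eta)$.
\end{enumerate}
For $\eta=0$ see the proof of Lemma \ref{meas}. Let $\eta>0$ and $\delta=\delta_M$. A \emph{task} is a pair $(\zeta,a)$ with $\zeta\in M\cap\eta$ and $a\in M\cap\cH(\chi_\zeta)$. Let $A(\zeta,a)\subseteq S\cap\delta$ be the set of $\delta_K$, where $K\in M$ has rank $\omega_1\cdot\zeta$, contains $\zeta,a$, and $G,G'$ are linked over $K$.

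For each $\alpha<\delta$ there is a model $K\in M$ of rank $\omega_1\cdot\zeta+\alpha$, containing $\zeta,a$, over which $G,G'$ are linked. By Lemma \ref{basic}(1) and induction on $\alpha$, every such $K$ satisfies $\otp(A(\zeta,a)\cap(\delta_K+1))>\alpha$. So $A(\zeta,a)$ has order type $\delta$, and is not contained in $\partial C_\delta$. By Lemma \ref{basic}(1) again, the intersection of two sets $A(\zeta,a)$ contains a third. Hence one of the two open sets ${\rm int}(C_\delta)$ and $\delta\setminus C_\delta$, call it $U$, meets all of them.

We choose $p=p_0\le p_1\le\cdots$ in $M[G]$. At step $n$, enlarge the $n$-th task $(\zeta,a)$ by names for $p_n$ and for the $n$-th dense set of $M[G]$. Take a model $K$ for the enlarged task with $\delta_K\in U$, and take $\beta<\delta_K$ with $[\beta,\delta_K]\subseteq U$. Remove the ordinals below $\beta$ from the club of $p_n$, and apply $\otimes_\zeta$ to $K$. By elementarity the resulting condition $p_{n+1}$ can be found in $M[G]$. All new points lie in $U$. So the $p_n$ generate an $M[G]$-generic filter $g$ such that $x_g$ measures $C_\delta$, and its natural upper bound is as required.
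\end{proof}

\section{A forcing axiom compatible with CH}\label{axioms}

\begin{definition}\label{ax}
Let $V_0$ be an inner model containing all the reals. $\Ax(V_0)$ says: if $\bbQ$ is tame and complete over $V_0$, then for any $\aleph_1$ dense subsets of $\bbQ$ some filter meets all of them.
\end{definition}

We need two known results. First, for every Aronszajn tree there is a forcing notion of size at most $2^{\aleph_1}$ which specializes it, is $\alpha$-proper for all $\alpha<\omega_1$, is complete for a simple $\aleph_1$-completeness system, and has the $\aleph_2$-pic (\cite[Ch.~V, \S6 and Ch.~VIII, \S2]{Sh}, \cite[\S5]{AS}). Second, under CH a countable support iteration of length at most $\omega_2$ of $\aleph_2$-pic forcing notions has the $\aleph_2$-c.c.\ \cite[Ch.~VIII, 2.4]{Sh}.

\begin{proof}[Proof of Theorem \ref{cons}]
Call a forcing notion in an extension of $V$ \emph{permitted} if it is tame and complete over $V$, or is of the form $\bbQ_{\bar C}$ with $\bar C$ as in Lemma \ref{thin}. Given a countable support iteration of permitted forcing notions, choose $\lambda$ above all the witnesses. By Lemmas \ref{tamegood} and \ref{thin}, Theorem \ref{main} and induction on the length, the iteration adds no reals. For $(*)_S$ it is enough to measure the sequences of Lemma \ref{thin}, since at the exceptional $\delta$ we may replace $C_\delta$ by $\emptyset$.

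(1) The specializing forcing notions are permitted by Lemma \ref{tower}. Iterate them and the permitted $\bbQ_{\bar C}$ for $\omega_2$ steps. The iteration has the $\aleph_2$-c.c., and the iterands have size at most $\aleph_2$. So GCH is preserved, and the usual bookkeeping handles all trees and all sequences of the final model.

(2) Use the standard construction of a model of PFA from a supercompact cardinal and a Laver function, with ``permitted'' in place of ``proper''. The $\sigma$-closed collapses are permitted. A forcing notion permitted in $V[G]$ is permitted in $M[G]$ whenever the target model $M$ of the embedding is sufficiently closed. So the usual argument gives the forcing axiom for all permitted forcing notions, and hence $\Ax(V)$ and $(*)_S$.
\end{proof}

\section{On Moore's Measuring principle}\label{moore}

We now prove Theorem \ref{neg}. Let $V_0$ be as there, and assume toward a contradiction that $\Ax(V_0)$ and Measuring both hold. Fix a bijection $e:\omega_1\to\cH(\omega_1)$ in $V_0$. Write $R_\xi=e[\xi]$ and $\ind(a)=e^{-1}(a)$. For a set of ordinals $f$, let $f(\beta)=\min(f\setminus(\beta+1))$.

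We consider pairs $u=(x_u,c_u)$, where $x_u$ is a set of countable ordinals and $c_u:x_u\to\omega$. Put $u\rest\beta=(x_u\cap\beta,c_u\rest\beta)$ and $Z_n(u)=\{\beta\in x_u:c_u(\beta)\le n\}$. The pair has \emph{height} $\gamma$ if $x_u$ is closed and unbounded in the limit ordinal $\gamma$. Identifying $u$ with $c_u$, we regard pairs of countable height $\gamma$ as points of the Polish space ${\mathscr P}(\gamma\times\omega)$.

\begin{definition}
Let $u,v$ have height $\gamma<\omega_1$.
\begin{enumerate}
\item $u$ \emph{evades} $v$ if $Z_n(u)\cap\acc(x_u\cap Z_n(v))$ is bounded in $\gamma$ for every $n$.
\item Let $\cF$ be a nonempty family of closed unbounded subsets of $\gamma$. Then $u$ is \emph{$n$-alive for $\cF$} if for every $C\in\cF$ there is $C'\in\cF$ with $C'\subseteq^*\acc(C\cap Z_n(u))$.
\item Two such families are \emph{equivalent} if every member of either one almost contains a member of the other.
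\end{enumerate}
\end{definition}

Equivalent families have the same $n$-alive pairs.

\begin{definition}\label{T}
Work in $V_0$. By recursion on the limit ordinal $\gamma<\omega_1$ we define a set $T(f)$ for each closed unbounded $f\subseteq\gamma$. An \emph{$f$-candidate} is a pair $u$ of height $\gamma$ with $x_u\subseteq f$ such that:
\begin{enumerate}
\item[(a)] if $\beta\in\acc(x_u)\cap\gamma$, then $x_u$ measures at $\beta$ every closed subset of $\beta$ lying in $R_{f(\beta)}$;
\item[(b)] if $\beta<\beta'$ are in $x_u$, then $u\rest(\beta+1)\in R_{\beta'}$;
\item[(c)] if $\beta\in\acc(x_u)\cap\gamma$, then $u\rest\beta\in T(f\cap\beta)$.
\end{enumerate}
List the analytic subsets of ${\mathscr P}(\gamma\times\omega)$ as $\langle A_\nu:\nu<\omega_1\rangle$. At step $\nu$, if some $f$-candidate in $A_\nu$ evades all the pairs chosen earlier, choose one such candidate. Let $T(f)$ be the set of chosen pairs.
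\end{definition}

Since $V$ and $V_0$ have the same reals, the following hold in $V$.
\begin{enumerate}
\item[$(T_1)$] Of any two distinct members of $T(f)$, one evades the other.
\item[$(T_2)$] Let $A$ be an analytic set of $f$-candidates. If for every countable $W\subseteq T(f)$ some member of $A$ evades all members of $W$, then $A\cap T(f)\neq\emptyset$.
\end{enumerate}

\begin{lemma}\label{unique}
For given $n$ and $\cF$, at most one member of $T(f)$ is $n$-alive for $\cF$.
\end{lemma}

\begin{proof}
Let $u,v$ both be $n$-alive. Some $C\in\cF$ is almost contained in $x_u$. So some $C'\in\cF$ is almost contained in $\acc(x_u\cap Z_n(v))$. Also $C'\cap Z_n(u)$ is unbounded. Thus $u$ does not evade $v$, and symmetrically $v$ does not evade $u$. Apply $(T_1)$.
\end{proof}

The next lemma is the only place where $\Ax(V_0)$ and Measuring are used.

\begin{lemma}\label{branch}
For every club $F\subseteq\omega_1$ there is a pair $u$ of height $\omega_1$ with $x_u\subseteq F$ and $u\rest\gamma\in T(F\cap\gamma)$ for all countable $\gamma\in\acc(x_u)$.
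\end{lemma}

\begin{proof}
Write $T_\gamma=T(F\cap\gamma)$ for countable $\gamma\in\acc(F)$, and call the members of these sets \emph{nodes}. For a countable $M\prec\cH(\omega_2)$ containing $F$, let $\cF_M=\{C\cap\delta_M:C\in M\text{ is a club}\}$.

\smallskip\noindent
\underline{Case 1}: for some $n$ and stationarily many $M$, some $u_M\in T_{\delta_M}$ is $n$-alive for $\cF_M$.

Put $C_0=\omega_1$. For each such $M$ there are clubs $C_1,C_2,C_3\in M$ with
\[
C_{\ell+1}\cap\delta_M\subseteq\acc(C_\ell\cap Z_n(u_M))\qquad(\ell<3).
\]
By pressing down, the same three clubs work for a stationary set of $M$. Take $M,M'$ in this set and $\beta\in C_3$ below $\delta_M$ and $\delta_{M'}$. Then $u_M\rest\beta$ and $u_{M'}\rest\beta$ are in $T_\beta$. The set $Z_n(u_M)\cap C_2$ is unbounded in $\beta$. Also $C_2\cap\beta\subseteq\acc(x_{u_M}\cap Z_n(u_{M'}))$, since $C_1\cap\beta\subseteq x_{u_M}$. So $u_M\rest\beta$ does not evade $u_{M'}\rest\beta$, nor conversely, and they are equal. As $C_3$ is unbounded in each $\delta_M$, the union of the $u_M$ is as required.

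\smallskip\noindent
\underline{Case 2}: there is a club $\cC$ of $M$ such that no member of $T_{\delta_M}$ is $n$-alive for $\cF_M$, for any $n$.

Apply Measuring countably many times and intersect. This gives a club $E\subseteq F$ which measures, at each countable $\beta\in\acc(E)$, all closed subsets of $\beta$ in $R_{F(\beta)}$.

Let $\bbQ$ consist of the triples $p=(x_p,c_p,C_p)$ such that $C_p$ is a club, $x_p\subseteq E$ is closed and bounded in $\omega_1$, the pair $u_p=(x_p,c_p)$ satisfies \ref{T}(b), and $u_p\rest\beta\in T_\beta$ for all $\beta\in\acc(x_p)$. Let $p\le q$ if $u_q$ end-extends $u_p$, $x_q\setminus x_p\subseteq C_p$ and $C_q\subseteq C_p$. Any sufficiently large point of $E\cap C_p$ can be added to $x_p$. So by $\Ax(V_0)$ it is enough to show that $\bbQ$ is tame and complete over $V_0$. Fix a large regular $\theta$ and let $z=(e,F,E,\cC)$. Below, $N\prec\cH(\theta)$ is countable and contains $\bbQ,z$; $\bv$ is a finite set of nodes, not necessarily in $N$; and $n<\omega$.

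\smallskip\noindent
\underline{Stage A}: for every club $\cD\in N$ of $[\cH(\omega_2)]^{\aleph_0}$ there are $M\in\cD\cap N$ and a club $C\in M$ such that $C\cap\delta_M\cap Z_n(v)=\emptyset$ for all $v\in\bv$.

We use induction on $|\bv|$, the case $\bv=\emptyset$ being trivial. We may assume $\cD\subseteq\cC$. Let $\cD^*\in N$ be a club of $M\in\cC$ such that, for each $a\in M$, $M$ contains a continuous $\in$-chain $\langle M_\nu:\nu<\omega_1\rangle$ of members of $\cD$ with $a\in M_0$. Fix $v\in\bv$, and let $M,C$ be given by the induction hypothesis for $\cD^*$ and $\bv\setminus\{v\}$.

There is a club $C'\in M$ such that $\acc(C'\cap Z_n(v))$ almost contains no member of $\cF_M$. If $\delta_M\in\acc(x_v)$, this is because $v\rest\delta_M\in T_{\delta_M}$ is not $n$-alive; otherwise take $C'=\omega_1$. Take a chain in $M$ for $a=(C,C')$. The $\delta_{M_\nu}$ form a club in $M$. So for some $\nu<\delta_M$ and $\beta<\delta_{M_\nu}$ we have $C'\cap Z_n(v)\cap\delta_{M_\nu}\subseteq\beta$. Then $M_\nu$ and $(C\cap C')\setminus\beta$ are as required.

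\smallskip\noindent
\underline{Stage B}: every $p\in N\cap\bbQ$ extends into every dense $D\in N$ by some $q\in N$ such that $x_q\setminus x_p$ misses $Z_n(v)$ for all $v\in\bv$.

Apply Stage A to the club of $M\prec\cH(\omega_2)$ which contain $p$ and are closed under a function in $N$ extending conditions into $D$. Then extend $(x_p,c_p,C_p\cap C)$ inside $M$.

\smallskip
Call $q\ge p$ \emph{$(\bv,n)$-clean over $p$} if no $\beta\in x_q\setminus x_p$ with $c_q(\beta)\le n$ lies in $\acc(x_q\cap Z_n(v))$ for some $v\in\bv$. This relation is transitive, and it persists when $\bv$ and $n$ are decreased. The extensions of Stage B are clean.

\smallskip\noindent
\underline{Stage C}: for every cascade $(N,\bc)$, every $p\in N\cap\bbQ$ and all $\bv,n$, some $q$ with $\max x_q=\delta_N$ is $(\bv,n)$-clean over $p$, follows $(N,\bc)$, and bounds an $N$-generic filter.

We use induction on the cascade. Let $\delta=\delta_N$. Call an increasing sequence $\langle p_k:k<\omega\rangle$ in $N\cap\bbQ$ \emph{suitable} if:
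\begin{itemize}
\item $p_0=p$, and each $p_k$ is $(\bv,n)$-clean over $p$;
\item it meets every dense open set in $N$;
\item in case $\bc\neq\emptyset$, each $p_{k+1}$ follows $(N_m,\bc_m)$ for some $m\ge k$.
\end{itemize}
The suitable sequences form a Borel subset of $(N\cap\bbQ)^\omega$. So the set $A$ of their unions $\bigcup_ku_{p_k}$ is analytic. It consists of $(F\cap\delta)$-candidates, where \ref{T}(a) holds by the choice of $E$.

We check the hypothesis of $(T_2)$. Let $W\subseteq T_\delta$ be countable, and write $\bv\cup W$ as an increasing union of finite sets $\bv_k\supseteq\bv$. It is enough to find a suitable sequence with $p_{k+1}$ being $(\bv_k,n+k)$-clean over $p_k$ for all $k$, for then its union evades each member of $W$.

Given $p_k$, use Stage B to enter the $k$-th dense open set of $N$. If $\bc=\emptyset$, the step is complete. Otherwise, remove an initial segment of the club of this condition, so that no further points below $\delta$ can lie in $x_v$ for those $v\in\bv_k$ with $x_v\cap\delta$ bounded in $\delta$. For the remaining $v\in\bv_k$, clause \ref{T}(b) and $R_\delta\subseteq N$ give $v\rest\beta\in N$ for all $\beta<\delta$. Choose $m\ge k$ such that the current condition lies in $N_m$. By the induction hypothesis it has an extension with maximum $\delta_{N_m}$ which follows $(N_m,\bc_m)$ and is clean for these $v$ and for $n+k$. This statement involves $v$ only through $v\rest\delta_{N_m}\in N$. So such an extension $p_{k+1}$ exists in $N$.

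By $(T_2)$, some suitable sequence has its union $u$ in $T_\delta$. Then
\[
q=\Bigl(x_u\cup\{\delta\},\ c_u\cup\{(\delta,n+1)\},\ \bigcap_kC_{p_k}\Bigr)
\]
is a condition as required. This completes Stage C, and shows that $\bbQ$ is tame.

\smallskip
Finally, let $\bbD(t,X)$ be the set of generic filters over $\bar N$, containing $\pi(p)$, for which the union of the pairs lies in $T(\pi(F))=T(F\cap\delta_N)$. This function belongs to $V_0$ and does not depend on $X$. The set is nonempty by Stage C, and the preimage of each of its members has an upper bound of the form displayed above. So $\bbQ$ is complete over $V_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Let $\mathfrak A=(\cH(\omega_1),\in,e,T)$, where $T$ is the relation ``$u\in T(f)$''. Build by recursion a club $F_0$ such that every $\xi\in F_0$ satisfies: $R_\xi\prec\mathfrak A$, $R_\xi\cap\omega_1=\xi$, and $F_0\cap\beta\in R_\xi$ for all $\beta<\xi$.

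We define clubs $F_i$ for $i\le\omega^2$, and $u_i=(x_i,c_i)$ and $n_i$ for $i<\omega^2$. Given $F_i$, let $u_i$ be given by Lemma \ref{branch}, and choose $n_i$ with $Z_{n_i}(u_i)$ stationary. Let $F_{i+1}$ be the set of $\xi\in F_i$ such that
\begin{equation}\label{rec}
\xi\in\bigcap_{l\le i}\acc(x_i\cap Z_{n_l}(u_l))\quad\text{and}\quad\langle u_l\rest\beta:l\le i\rangle\in R_\xi\text{ for all }\beta<\xi.
\end{equation}
This is a club, and $F_{i+1}\subseteq x_i\subseteq F_i$. At limits take intersections. Put $F=F_{\omega^2}$, $\bar n=\langle n_i:i<\omega^2\rangle$, and $s_\gamma=\langle u_i\rest\gamma:i<\omega^2\rangle$ for $\gamma\in F$.

\smallskip\noindent
\underline{Stage A: $s_\gamma$ determines the next point of $F$.}
For $\gamma\in F$ we have
\begin{equation}\label{ind}
F_i(\gamma)\le\ind(x_i\cap\gamma)<F_{i+1}(\gamma).
\end{equation}
The second inequality follows from \eqref{rec}. If the first failed, then $R_{F_i(\gamma)}\prec\mathfrak A$ would contain a cofinal subset of $x_i\cap\gamma$ of order type $\omega$, and the set of its even-numbered elements. That set is closed in $\gamma$ and is not measured by $x_i$, contrary to \ref{T}(a).

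For limit $j\le\omega^2$ it follows that $F_j(\gamma)=\sup_{i<j}F_i(\gamma)=\sup_{i<j}\ind(x_i\cap\gamma)$. Hence
\[
L_\gamma=\{F_{\omega\cdot k}(\gamma):0<k<\omega\}
\]
is definable in $\mathfrak A$ from $s_\gamma$. It has order type $\omega$, it is cofinal in $F(\gamma)$, and it is almost contained in every $x_i$.

\smallskip\noindent
\underline{Stage B: $s_\gamma$ determines $s_{F(\gamma)}$.}
Fix $\gamma\in F$ with $\bar n\in R_\gamma$, and let $\gamma'=F(\gamma)$. Consider sequences $t=\langle v_i:i<\omega^2\rangle$ of pairs $v_i=(y_i,d_i)$ of height $\gamma'$. Let $f_i\subseteq\gamma'$ be computed from $f_0=F_0\cap\gamma'$, $t$ and $\bar n$ by the recursion that defined the $F_i$. Put $\rho(t)=\sup_i(\ind(y_i)+1)$. Call $t$ a \emph{successor} of $s_\gamma$ if:
\begin{enumerate}
\item[(i)] for all $i$, $f_i$ is unbounded in $\gamma'$ and $v_i\in T(f_i)$;
\item[(ii)] $\gamma'<\rho(t)\in F_0$, and for every $\eta<\rho(t)$ some $y_i$ measures all closed subsets of $\gamma'$ in $R_\eta$;
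\item[(iii)] $v_i\rest\gamma=u_i\rest\gamma$ and $L_\gamma\subseteq^*y_i$ for all $i$.
\end{enumerate}
By Stage A and \ref{T}(a), $s_{\gamma'}$ is a successor, with $\rho(s_{\gamma'})=F(\gamma')$. We show that there is no other.

If $t$ satisfies (i), then by \eqref{rec} each $v_l$ is $n_l$-alive for the decreasing family $\cF(t)=\{y_i:i<\omega^2\}$. Since $f_i$ depends only on $t\rest i$, Lemma \ref{unique} and induction on $i$ give:
\begin{enumerate}
\item[$\odot$] if $t,t'$ satisfy (i) and $\cF(t),\cF(t')$ are equivalent, then $t=t'$.
\end{enumerate}
For $\rho<\omega_1$ let $B_\rho$ be the family of closed $C\subseteq\gamma'$ in $R_\rho$ with $L_\gamma\subseteq^*C$. If $t$ is a successor, then $\cF(t)$ is equivalent to $B_{\rho(t)}$. Indeed, each $y_i$ belongs to $B_{\rho(t)}$. Conversely, each $C\in B_{\rho(t)}$ is measured by some $y_i$, and then $y_i\subseteq^*C$, because both sets almost contain $L_\gamma$.

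Let $t,t'$ be successors. If $\rho(t)=\rho(t')$, then $t=t'$ by $\odot$. Suppose $\rho=\rho(t)<\rho(t')=\rho'$. By (ii), some $y'\in\cF(t')$ measures all closed subsets of $\gamma'$ in $R_\rho$. So
\[
B_\rho=\{C\in R_\rho:C\text{ is closed in }\gamma'\text{ and }y'\subseteq^*C\}\in R_{\rho'}.
\]
By $\odot$, $t$ is definable in $\mathfrak A$ from $B_\rho$, $F_0\cap\gamma'$ and $\bar n$. These all lie in $R_{\rho'}\prec\mathfrak A$, so $t\in R_{\rho'}$. Hence $s_\gamma$ and $L_\gamma$ are in $R_{\rho'}$, and so is the set of even-numbered elements of $L_\gamma$. By (iii), no member of $\cF(t')$ measures this closed set. This contradicts (ii).

\smallskip\noindent
\underline{Stage C: the contradiction.}
Fix $\gamma_0\in F$ with $\bar n\in R_{\gamma_0}$. Choose a countable $\mu\in\acc(F)$ above $\gamma_0$ with $s_{\gamma_0}\in R_\mu$. The sequence $\langle s_\gamma:\gamma\in F\cap[\gamma_0,\mu)\rangle$ is definable in $\mathfrak A$ from $s_{\gamma_0}$, $\bar n$ and $F_0\cap\mu$: at successor steps take the unique successor $t$ with $\rho(t)\in F_0\cap\mu$, and at limit steps take coordinatewise unions. The three parameters lie in $R_{F_0(\mu)}\prec\mathfrak A$. Hence $x_0\cap\mu\in R_{F_0(\mu)}$, contrary to \eqref{ind}.
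\end{proof}

\begin{conclusion}
Assume CH and that there is a supercompact cardinal. Then some countable support iteration adds a real although each of its iterands is complete over $V$ and is either tame or of the form $\bbQ_{\bar C}$.
\end{conclusion}

\begin{proof}
Otherwise the proof of Theorem \ref{cons}(2), with all the $\bbQ_{\bar C}$ permitted, would force $\Ax(V)$ and Measuring without adding reals. This contradicts Theorem \ref{neg}.
\end{proof}

\end{document}
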